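# Existence, completeness and critical coupling of the global vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full Einstein–Goldstone equations in $p+3$ dimensions have a nonsingular global vortex of unit winding if and only if the gravitational coupling obeys $\epsilon<(p+1)(p+2)/(p+3)$. We also give the corresponding exact condition with a positive cosmological constant. The nonexistence proof uses no symmetry, and the existence proof extends to every winding number. Each vortex spacetime is shown to be geodesically complete and globally hyperbolic, with spherical Cauchy surfaces. At weak coupling we determine the Hubble rate of the worldvolume, including its constant prefactor.

## I. Introduction

A global vortex forms when the phase of a complex scalar winds around a surface of codimension two. The energy of its Goldstone field grows logarithmically with distance, so gravity eventually matters however weakly it is coupled. The static solution is singular [1]. Gregory [2] argued that a horizon replaces the singularity if the worldsheet inflates at a suitably tuned rate $H$.

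Gregory and Santos [3] developed this picture for vortex $p$-branes in $p+3$ dimensions. They froze the modulus of the scalar outside the core, and matched the resulting phase plane to a linearized core. This gave an estimate of $H$ at small gravitational coupling $\epsilon$, and a continuation through the horizon in which space is compact. They also placed the critical coupling, at which the vortex gives way to topological inflation [4], in the range
$$
\frac{(p+1)(p+2)}{p+3}\le\epsilon_c\le\frac{3(p+1)}2 . \tag{1}
$$
The lower end was inferred from a linear instability of the false vacuum, and the upper end from a nonexistence argument.

Much of the other evidence is numerical. Cho [5] and Dolan *et al.* [6] evolved strings of winding number $m$, and the latter found that inflation sets in at $\epsilon m^2\sim1$. The closest work to ours is by Blanco-Pillado, Fanaras and Vilenkin [7], building on [8]. They constructed the Euclidean unit vortex numerically in four dimensions, with a cosmological constant $\Lambda\ge0$, and discussed its Lorentzian continuation. Their solutions merge with the false vacuum where the linearized scalar equation has a zero mode, which for $\Lambda=0$ is at $\epsilon=3/2$. Domain walls [9] and global monopoles [10] behave similarly.

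Neither a zero mode nor a numerical branch excludes other solutions at stronger coupling. Nor, to our knowledge, has a solution of the full equations been proved to exist at any coupling. In this paper we settle both questions. Let $p\ge1$, $\epsilon>0$ and $\Lambda\ge0$, and let
$$
H_0^2=\frac1{p+2}\left(\Lambda+\frac{\epsilon}{2(p+1)}\right)
$$
define the Hubble rate of the false vacuum. We show that a vortex of winding $m$ exists whenever
$$
2m(m+p+2)H_0^2<1, \tag{2}
$$
and that for $m=1$ this condition is also necessary. Thus $\epsilon_c$ is exactly the lower end of (1) in every dimension. We also derive the exact weak coupling asymptotics of $H$, and prove that the extended spacetime is geodesically complete. The modulus of the scalar is dynamical throughout.

## II. The plane of horizon data

In this section we prove existence, by a two-parameter version of the overshoot–undershoot argument [11]. The Lagrangian is $|\nabla\Phi|^2-\frac\lambda4(|\Phi|^2-\eta^2)^2$. We set $\lambda\eta^2=1$ and $\epsilon=8\pi G_N\eta^2$, and write
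$$
q=p+1,\qquad \phi=\Phi/\eta\in\mathbb R^2,\qquad \sigma=1-|\phi|^2,\qquad W=\Lambda+\frac{\epsilon\sigma^2}{2q}.
$$
The ansatz is
$$
a^2(r)\,ds_q^2-dr^2-C^2(r)\,d\theta^2,\qquad \phi=X(r)e^{im\theta},
$$
where $ds_q^2$ is the unit de Sitter metric, so that $H=1/a(0)$. The same ordinary differential equations govern the Riemannian metric $g=dr^2+a^2d\Omega_q^2+C^2d\theta^2$, for which the field equations are
$$
R_{ij}=2\epsilon\,\partial_i\phi\cdot\partial_j\phi+Wg_{ij},\qquad \Delta\phi=-\tfrac12\sigma\phi . \tag{3}
$$
As in [3, 7], a *vortex* is a solution with $X\not\equiv0$ running from a regular core at $r=0$, where $C=0<a$, to a regular horizon at $r=r_H$, where $a=0<C$. Regularity means that $(g,\phi)$ extends smoothly to $S^{p+3}$. A vortex is *nodeless* if $X>0$ for $r>0$.

Put $c=C/m$, and let a dot denote the derivative with respect to $s=r_H-r$. The equations are
$$
\begin{aligned}
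(a^q\dot c)^{\boldsymbol\cdot}&=-a^qc\,(2\epsilon X^2/c^2+W),\\
(\dot a/c)^{\boldsymbol\cdot}&=b^2(a/c)(X^2/c^2-\dot X^2),\\
(a^qc\dot X)^{\boldsymbol\cdot}&=a^qcX\,(1/c^2-\sigma/2),
\end{aligned}\tag{4}
$$
where $b^2=2\epsilon/q$, together with the constraint
$$
(q-1)\frac{1-\dot a^2}{a^2}-\frac{2\dot a\dot c}{ac}=b^2\left(\frac{X^2}{c^2}-\dot X^2\right)+W. \tag{5}
$$
By (4), $a^2$ times the difference of the two sides of (5) is constant, so the constraint holds automatically if the horizon is regular. The winding number now appears only in the core condition $|\dot c|=1/m$.

The integrated form of (4) is a contraction near $s=0$. Each pair of horizon values $(X_H,c_H)$ therefore determines a unique regular solution with $a=s+O(s^3)$. It is analytic, with $a$ odd and $c,X$ even in $s$, and it depends continuously on the data. Working with $X/X_H$ extends these statements to $X_H=0$.

Now let $d\tau=ds/c$, with $\tau=0$ at the horizon, and define
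$$
U=\frac{a_\tau}a,\qquad V=-\frac{c_\tau}c=-\dot c,\qquad y=-\frac{X_\tau}X,\qquad G=\tfrac12c^2\sigma,\qquad w=\frac{aU}{c^2}.
$$
Then (4) gives
$$
\begin{aligned}
U_\tau&=-2UV-U^2+b^2X^2(1-y^2), & w_\tau&=b^2aX^2(1-y^2)/c^2,\\
(a^qV)_\tau&=a^q(2\epsilon X^2+c^2W), & G_\tau&=-2VG+c^2X^2y,\\
(a^qy)_\tau&=a^q(G-1+y^2).
\end{aligned}\tag{6}
$$
In particular $V>0$ for $\tau>0$. Our main tool is the monotonicity of $M=V-\frac q2U$:
$$
M_\tau=\tfrac q2U^2+\epsilon X^2(1+y^2)+c^2W . \tag{7}
$$
We label the data by $\sigma_H\in(0,1]$ and $G_H>0$.

*Bounds in the strip $0\le y\le1$.* While the solution is in this strip, $\sigma$ and $w$ are nondecreasing, so $U>0$. Since $U_\tau\le b^2-U^2$,
$$
U\le b\coth b\tau\le b+1/\tau. \tag{8}
$$
Also $c^2W\le\mu G$, where $\mu=\epsilon/q+2\Lambda/\sigma_H$. Hence $[a^q(V-\mu y)]_\tau\le(2\epsilon+\mu)a^q$, and as $a$ is increasing,
$$
V\le\mu+(2\epsilon+\mu)\tau,\qquad\text{so that}\quad V\le\epsilon(1+3\tau)\ \text{ if }\Lambda=0. \tag{9}
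$$
A solution therefore continues for as long as it stays in the strip. There we also have $G_\tau\ge-2VG$ and
$$
y(\tau+1)\ge\int_\tau^{\tau+1}\left[\frac{a(\tau')}{a(\tau+1)}\right]^q(G-1)\,d\tau' . \tag{10}
$$
By (8), the weight is bounded below on the second half of the interval. So if $V\le K$ on $[\tau,\tau+1]$, and $G(\tau)$ exceeds a constant depending only on $K$, $q$ and an upper bound for $b$, then $y$ stays positive and reaches $1$.

*Classification of the data.* Let $\mathcal U$ be the set of data for which $y$ becomes negative before reaching $1$. Let $\mathcal O$ be the set for which $y$ stays positive until it exceeds $1$. Let $\Gamma$ be the set for which $0<y<1$ for all $\tau>0$.

Near the horizon, $y=(G_H-1)\tau/(q+1)+O(\tau^3)$. When $G_H=1$ the cubic term is negative, since $G-1$ then starts as a negative multiple of $\tau^2$. Thus $G_H\le1$ lies in $\mathcal U$, and $\mathcal U$ and $\mathcal O$ are disjoint open sets. Wherever $y_\tau=0$, (6) gives
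$$
y_{\tau\tau}=(qU^2+c^2X^2)y+2(y^2-1)(V+\epsilon X^2y). \tag{11}
$$
This is negative at $y=0$ and positive at $y=1$. A solution reaching either edge of the strip from inside therefore crosses it transversally, and the three sets exhaust the data.

Every nodeless vortex lies in $\Gamma$, because $X\propto r^m$ at a regular core requires $y\to1$. Indeed, after an undershoot (or if $X_H\ge1$) the inequalities $y<0$ and $G<1$ persist, by (6). After an overshoot $y$ keeps increasing, by (11).

*Solutions in $\Gamma$ end on an axis.* First, $c\to0$. Otherwise $c^2W$ is bounded below, and $V_\tau\ge c^2W-qUV$ with (8) bounds $V$ below at late times, which forces $c\to0$ after all. Next,
$$
1-y^2\le c^2/2. \tag{12}
$$
To see this, note that $y_\tau\le c^2/2-(1-y^2)$. Any violation of (12) would therefore grow, and drive $y$ to zero.

It follows that $y\to1$, that $X$ decays exponentially, and from (6) that $U\to0$. Then $a$ grows more slowly than any exponential, and $w_\tau\le b^2aX^2/2$ shows that $w$ converges. Now
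$$
V_\tau\ge c^2\left(\frac{\epsilon\sigma_H^2}{2q}-\frac{qwV}a\right)
$$
bounds $V$ below by a positive constant for $\tau\ge1$. Hence $c$ decays exponentially, $a_\tau=wc^2$ is integrable, and so is (7). Thus $a$ has a finite limit, and
$$
\kappa=\lim_{\tau\to\infty}V=\lim_{\tau\to\infty}M
$$
is finite and positive. We need a point of $\Gamma$ with $\kappa=1/m$.

*Continuity of $\kappa$.* Suppose that $c\le1$ and $M\ge M_0>0$ at some $\tau_1$. Afterwards $V\ge M_0$, $y\ge\frac12$, and
$$
(U^2)_\tau\le-2M_0U^2+b^4X^2/(2M_0).
$$
These bound the integrals of $c^2$, $X^2$ and $U^2$, so (7) gives
$$
0\le\kappa-M(\tau_1)\le K\left[U^2+(\epsilon+\epsilon^2)X^2+H_0^2c^2\right]_{\tau_1}, \tag{13}
$$
with $K$ depending only on $M_0$ and $q$. At a given point of $\Gamma$ the right side is as small as we please for large $\tau_1$, and it remains small for nearby data. Since $M(\tau_1)$ is continuous in the data, $\kappa$ is continuous on $\Gamma$.

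*The edge $\sigma_H=1$.* Here $X=0$, $a=H_0^{-1}\sin H_0s$, $c=c_H\cos H_0s$ and $\kappa=c_HH_0$. The function $y_0=\sin H_0s$ solves the $y$ equation with $G$ replaced by $G_0=[1+(q+1)\kappa]\cos^2H_0s$. The true value is $G=(\kappa^2/2H_0^2)\cos^2H_0s$. The difference $Z=a^q(y-y_0)$ obeys
$$
Z_\tau=(y+y_0)Z+a^q(G-G_0),\qquad Z(0)=0 .
$$
On $\Gamma$ we have $Z\to0$, whereas $|Z|$ is increasing unless $G=G_0$. Hence $\nu=1/\kappa$ satisfies $2\nu(\nu+q+1)H_0^2=1$. Condition (2) says precisely that $\kappa<1/m$ on this edge.

*The limit $\sigma_H\to0$.* We claim that $\kappa>1$ at all points of $\Gamma$ with $\sigma_H$ small enough. Since $c_H^2>2/\sigma_H$ on $\Gamma$, it suffices to exclude a sequence with $\sigma_H\to0$, $c_H\to\infty$ and $\kappa\le1$.

If $\Lambda=0$, then while $c\ge1$ we have $M_\tau\ge\epsilon(X^2+\sigma^2/2q)\ge\epsilon/2q$. Also $M(1)\ge-q(b+1)/2$ and $M\le1$. So $c$ falls below $1$ within a time independent of the data, and (9) then bounds $c_H$.

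If $\Lambda>0$, use $t=c_H\tau$, $\hat c=c/c_H$, $\hat w=c_Hw$ and $\hat V=V/c_H$. On bounded intervals of $t$ we have $\sigma\le\sigma_H+2t/c_H\to0$, and
$$
a_t=\hat w\hat c^2,\qquad \hat c_t=-\hat V\hat c,\qquad \hat w_t=O(c_H^{-2}),\qquad (a^q\hat V)_t=a^q\,[\Lambda\hat c^2+o(1)].
$$
By Arzelà–Ascoli and uniqueness at the horizon, the solutions converge to empty de Sitter space. In that limit $M/c_H\to\sqrt{\Lambda/(q+1)}$ as $t\to\infty$. Evaluating at a large fixed $t$ gives $\kappa\ge M\to\infty$, a contradiction.

*The vortex.* Assume (2). Choose $\sigma_0$ so small that $\kappa>1$ at the points of $\Gamma$ with $\sigma_H=\sigma_0$, and consider the rectangle
$$
\sigma_0\le\sigma_H\le1,\qquad 1\le G_H\le G_* .
$$
The side $G_H=1$ lies in $\mathcal U$. By (9) and (10), the side $G_H=G_*$ lies in $\mathcal O$ if $G_*$ is large. A compact set separating two opposite sides of a rectangle contains a connected subset joining the other two sides. Along this subset of $\Gamma$, $\kappa$ passes from above $1$ to below $1/m$. So $\kappa=1/m$ at some point with $\sigma_H<1$.

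It remains to check that the core is smooth. The quantity $[\ln(X/c^m)]_\tau=mV-y$ is integrable, so $X/r^m$ has a positive limit. Equations (6) then give
$$
C'=1+O(r^2),\qquad C''=O(r),\qquad a'=O(r),\qquad a''=O(1).
$$
In Cartesian coordinates transverse to the core, $g$ is therefore $C^{1,1}$, $\phi$ is $C^1$, and (3) holds weakly. In harmonic coordinates (3) is an analytic elliptic system, so the solution is analytic [12]. The core is the fixed set of an isometry and our coordinates are normal coordinates about it, so the solution is analytic in these as well.

We have therefore shown that **whenever (2) holds there is a vortex of winding $m$, with $X$ increasing from $0$ at the core to $X_H<1$ at the horizon.**

## III. Weakly gravitating vortices

We now take $\Lambda=0$, fix $m$, and find $H$ for any family of nodeless vortices with $\epsilon\to0$. The horizon and the core are separated by a long region resembling the Cohen–Kaplan solution [1, 3]. We cross it using an almost conserved quantity.

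Two constants enter the answer. The first comes from the flat space profile $F(r)$, which solves
$$
F''+F'/r-m^2F/r^2+\tfrac12F(1-F^2)=0 .
$$
There is exactly one increasing solution with $F(0)=0$ and $F(\infty)=1$, and it has $1-F=O(r^{-2})$ and $F'=O(r^{-3})$ [13]. Multiplying the equation by $r^2F'$ and integrating gives $\int_0^\infty r(1-F^2)^2dr=2m^2$. We define
$$
\gamma_m=\lim_{L\to\infty}\left[\int_0^L\left(\frac{rF'^2}{m^2}+\frac{F^2}r\right)dr-\ln L\right].
$$

The second comes from the horizon trajectory of [2, 3]. In our variables this is the solution of the parameter-free problem
$$
\hat a_t=\hat w\hat c^2,\qquad \hat w_t=\frac{2\hat a}{q\hat c^2},\qquad \left(\hat a^q\frac{\hat c_t}{\hat c}\right)_t=-2\hat a^q, \tag{14}
$$
with $\hat a=\hat c_t=0$ and $\hat w=\hat c=1$ at $t=0$. Writing $\hat M=-\hat c_t/\hat c-q\hat a_t/2\hat a$, we define
$$
k_p=e^{1/q}\lim_{t\to\infty}\frac{\hat c}{\hat a}\,\hat M^{(q+1)/2q}\,e^{\hat M^2/2}. \tag{15}
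$$
We shall see that this limit is finite and positive.

*Uniform estimates.* Let $t=\sqrt\epsilon\,\tau$, and let $K$ denote constants depending only on $p$ and $m$. By (8), (9) and $M\le\kappa$, we have $V\le K$ everywhere. Then (10) gives $G\le K$, that is, $\sigma\le K/c^2$. For $t\ge1$ we have $U\le2\sqrt\epsilon$, and since $c^2W=\epsilon\sigma G/q$, also $M_\tau\le K\epsilon$.

By (9), $M$ is at most $O(\sqrt\epsilon)$ for bounded $t$. By (13), $c>1$ when $M=3\kappa/4$. Since $-d\ln c\ge M\,dM/(K\epsilon)$ for $M\ge\kappa/2$, it follows that
$$
c\ge e^{1/(K\epsilon)}\quad\text{while}\quad M\le\kappa/2. \tag{16}
$$

Fix large numbers $t_1$ and $L$. Let $\tau_1=t_1/\sqrt\epsilon$, and let $\tau_L$ be the time at which $c=L$. For small $\epsilon$, (16) gives $\tau_1<\tau_L$. Up to $\tau_L$ we have $X^2\ge\frac12$ and hence $M_\tau\ge\epsilon/2$. Thus $M\ge\sqrt\epsilon\,(t/2-K)$ from $t=1$ until $\tau_L$. Once $M$ exceeds a fixed multiple of $\sqrt\epsilon$,
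$$
(MU)_\tau\le K\epsilon U-2M^2U+b^2M\le M(b^2-MU).
$$
This holds from some fixed value of $t$ onwards, and at that value $MU\le K\epsilon$. Consequently
$$
U\le K\epsilon/M\qquad(\tau\ge\tau_1). \tag{17}
$$
In this range $V$ and $N=V-qU$ are within a factor of two of $M$.

*The almost conserved quantity.* Let
$$
I=\ln\frac ca+\frac{M^2}{2\epsilon}+\frac{qU^2}{8\epsilon}+\frac{q+1}{2q}\ln N .
$$
From (6) and (7) we find exactly
$$
\begin{aligned}
I_\tau={}&M\left(X^2y^2-\sigma+\frac{\sigma G}q\right)-\frac U2(\sigma+X^2y^2)-\frac{q(q+1)U^3}{4\epsilon}\\
&+\frac{q+1}{2qN}\left[q(q+1)U^2+2\epsilon X^2y^2+\frac{\epsilon\sigma G}q\right].
\end{aligned}
$$
With (17), this gives $|I_\tau|\le KV(\sigma+X^2y^2)+K\epsilon^2/M^3$. We integrate the three terms using, respectively, $V\,d\tau=-dc/c$, $X^2y^2\le\sigma_\tau/2$ and $d\tau\le2\,dM/\epsilon$. The result is
$$
|I(\tau_L)-I(\tau_1)|\le K(L^{-2}+t_1^{-2}). \tag{18}
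$$
The same calculation with $\epsilon=X=1$ and $y=\sigma=0$ applies to (14), and proves that the limit (15) is finite and positive.

*The horizon end.* Put $\hat a=\sqrt\epsilon\,a/c_H$, $\hat c=c/c_H$ and $\hat w=c_Hw$. These obey (14), except that the second right side is multiplied by $X^2(1-y^2)$ and the third by $X^2+\sigma G/2q$. Both factors are bounded. Both tend to $1$ in $L^1(0,t_1)$, by (16) and $X^2y^2\le\sigma_\tau/2$. By compactness and uniqueness the solutions converge to that of (14). Letting $\epsilon\to0$ and then $t_1\to\infty$,
$$
I(\tau_1)-\frac{3q+1}{4q}\ln\epsilon\ \longrightarrow\ \ln k_p-\frac1q. \tag{19}
$$

*The core end.* By (16), $c$ falls from $L$ to $1$ in a time bounded independently of $\epsilon$. So (13) and (17) give $U=O(\epsilon)$ and $M,V,N=\kappa+O(\epsilon)$ for $\tau\ge\tau_L$. Integrating $U_\tau\le-\kappa U+b^2X^2$ gives $\int_{\tau_L}^\infty U\,d\tau=O(\epsilon)$, so $Ha(\tau_L)\to1$.

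Regard $X$ and $y$ as functions of $C=mc$. By (6), any subsequence has a further subsequence converging locally to a solution of the flat space equation. The limit is increasing, vanishes at the origin by (12), and tends to $1$ because $\sigma\le K/c^2$. It is therefore $F$. Dominated convergence in (7) now gives
$$
\frac{\kappa^2-M^2(\tau_L)}{2\epsilon}\ \longrightarrow\ \int_0^{mL}\left[\frac{F^2}r+\frac{rF'^2}{m^2}+\frac{r(1-F^2)^2}{2qm^2}\right]dr .
$$
For large $L$ the integral is $\ln(mL)+\gamma_m+1/q+o(1)$. Letting $\epsilon\to0$ and then $L\to\infty$,
$$
I(\tau_L)-\ln H-\frac1{2\epsilon m^2}\ \longrightarrow\ -\gamma_m-\frac1q-\frac{3q+1}{2q}\ln m. \tag{20}
$$

Combining (18)–(20), **every family of nodeless vortices with $\Lambda=0$ obeys**
$$
H=[1+o(1)]\;k_p\,e^{\gamma_m}\,(\epsilon m^2)^{\frac{3p+4}{4(p+1)}}\,e^{-1/(2\epsilon m^2)}\qquad(\epsilon\to0). \tag{21}
$$
For $m=1$ this proves the power and the exponential estimated in [3]. The prefactor there involved an approximate matching and an effective core radius, while the one in (21) is exact.

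## IV. Maximal extension and completeness

We now continue an arbitrary vortex, with any $\Lambda\ge0$, through its horizon. Following [3], we treat the horizon as a light cone and fill its interior with a cosmology. We must show that this cosmology lasts forever when $X$ is dynamical, and that no geodesic is incomplete.

Substituting $s=iT$ and $a\to ia$ in the horizon series gives a real solution with metric
$$
dT^2-a^2\,d\mathbb H_q^2-C^2d\theta^2,
$$
where $\mathbb H_q$ is unit hyperbolic space. With $\alpha=a_T/a$ and $\beta=C_T/C$, the field equations give
$$
\begin{aligned}
(a^qC\alpha)_T&=a^qC\left[(q-1)/a^2+W\right],\\
(a^qC\beta)_T&=a^qC\left[2\epsilon m^2X^2/C^2+W\right],\\
X_{TT}&=-(q\alpha+\beta)X_T-X(m^2/C^2-\sigma/2).
\end{aligned}
$$
Thus $\alpha,\beta>0$, and the energy $\rho=X_T^2+m^2X^2/C^2+\sigma^2/4$ satisfies
$$
\rho_T=-2(q\alpha+\beta)X_T^2-2\beta m^2X^2/C^2\le0 .
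$$
Away from $T=0$ both square brackets are then bounded by a constant $K$, so $\alpha_T\le K-q\alpha^2$ and $\beta_T\le K-\beta^2$. The solution therefore exists for all $T>0$.

To join the regions, define $R$ by $dR/R=ds/a$ on the core side of the horizon, and by $dR/R=dT/a$ in the cosmology. Normalize it so that $R/s$ and $R/T$ tend to $1$ at the horizon. Take $x\in\mathbb R^{1,q}$, with $x\cdot x=-R^2$ in the first region and $x\cdot x=R^2$ in the second. Both metrics become
$$
\Omega^2\,dx\cdot dx-C^2d\theta^2,\qquad \Omega=a/R. \tag{22}
$$
By the parity of the horizon series, $\Omega$, $C$ and $X$ are analytic functions of $x\cdot x$ across the cone. Let $\mathcal M$ be the spacetime (22) with both the future and past cones filled in, and with the circles closing off at the core $x\cdot x=-R_0^2$. The slice $x^0=0$ is $B^q\times S^1$ with its boundary circles collapsed, which is $S^{p+2}$.

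*Global hyperbolicity.* On a causal curve $x^0$ is strictly monotone, $|d\mathbf x|\le|dx^0|$, and $C|d\theta|\le\Omega|dx^0|$. Suppose a past-directed causal curve remains in $x^0>0$. Then $x$ converges. The limit lies in the coordinate range, because $x\cdot x$ decreases along the curve inside the future cone. Either the limit is on the core, or $\theta$ converges too. In both cases the curve has an endpoint. With the time-reversed argument, this shows that $x^0=0$ is a Cauchy surface.

*Geodesic completeness.* Let a prime now denote the derivative along a geodesic with respect to an affine parameter $u$. The squared norm $\delta$ of the tangent is conserved, as are $\ell=C^2\theta'$ and the Lorentz Casimir
$$
J=\Omega^4\left[(x\cdot x')^2-(x\cdot x)(x'\cdot x')\right].
$$
In the two kinds of region,
$$
s'^2=J/a^2-\ell^2/C^2-\delta,\qquad T'^2=J/a^2+\ell^2/C^2+\delta .
$$
Let $z=-s^2$ in the first and $z=T^2$ in the second. The ratios $a/s$ and $a/T$ tend to $1$ at the horizon, and $a$ and $C$ increase with $T$. Hence $|z'|\le K(1+|z|)$, and $z$ has a finite limit $z_*$ as $u$ approaches any finite value.

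If $z_*\ne0$, the geodesic eventually lies in a warped product whose warp factor $a$ is bounded above and away from zero. Its projection to the fibre, which is de Sitter or hyperbolic space, is a geodesic of that complete space with finite affine parameter $\int du/a^2$. Its projection to the base stays in a compact set and has bounded velocity. This includes the core, where the base is a smooth disc. The geodesic therefore extends.

If $z_*=0$, use the parameter $dv=du/\Omega^2$, which also has finite range. The geodesic equation of (22) is
$$
\frac{d^2x}{dv^2}=x\,\frac{d}{d(x\cdot x)}\left[\Omega^2\left(\delta+\frac{\ell^2}{C^2}\right)\right].
$$
Along the geodesic this is a linear equation with a bounded coefficient. So $x$ and $dx/dv$ stay bounded, as does $\theta'$, and again the geodesic extends.

To summarize: **every vortex extends to an analytic, globally hyperbolic spacetime with Cauchy surface $S^{p+2}$, in which all timelike, null and spacelike geodesics are complete.** The extension is therefore maximal, and the horizon is not a Cauchy horizon.

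## V. The critical coupling

We turn finally to nonexistence, for which no symmetry is needed. Let $(g,\phi)$ be any smooth solution of (3) on a closed connected manifold of dimension $n=p+3$, and suppose that
$$
2nH_0^2\ge1 . \tag{23}
$$
We use the Bochner formula, as in Lichnerowicz's eigenvalue estimate and its nonlinear versions [14]. Those results assume a positive lower bound on the Ricci tensor. Here $W$ falls below its false vacuum value as the field rolls, and the gradient term in (3) must make up the loss.

Write $f=|\phi|^2$, $S_{ij}=\partial_i\phi\cdot\partial_j\phi$, $e=g^{ij}S_{ij}$ and $B=(n-1)/2n$. The integrated Bochner formula, together with $|\nabla^2\phi|^2\ge|\Delta\phi|^2/n$, gives
$$
\int R^{ij}S_{ij}\le\frac{n-1}n\int|\Delta\phi|^2=B\int\left(\sigma e-\tfrac12|\nabla f|^2\right). \tag{24}
$$
In the last step we used $\int|\Delta\phi|^2=\frac12\int\nabla\phi\cdot\nabla(\sigma\phi)$.

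Condition (23) reads $\Lambda+\epsilon/2q\ge B$. With $\vartheta=\min\{1,\epsilon/(2qB)\}$, it implies
$$
\epsilon\ge2qB\vartheta,\qquad W\ge B(\vartheta\sigma^2+1-\vartheta).
$$
Substituting $R^{ij}S_{ij}=2\epsilon|S|^2+We$ in (24), and using $\sigma=1-f$, we find
$$
\int\left[4q\vartheta|S|^2+(1-\vartheta)fe+\tfrac12|\nabla f|^2\right]\le\vartheta\int f\sigma e . \tag{25}
$$

To bound the right side, multiply the identity $\Delta f=2e-f\sigma$ by $f\sigma$ and integrate:
$$
\int f^2\sigma^2=\int\left[2f\sigma e+(1-2f)|\nabla f|^2\right].
$$
Since $4f\sigma e\le f^2\sigma^2+4e^2$, it follows that
$$
\int f\sigma e\le\int\left[2e^2+\tfrac12|\nabla f|^2\right]. \tag{26}
$$
As $0<\vartheta\le1$, inequalities (25) and (26) imply $\int(4q|S|^2-2e^2)\le0$. But $S$ has rank at most two, so $|S|^2\ge e^2/2$. Therefore $2p\int e^2\le0$, and $\phi$ is constant.

The Riemannian section of a vortex is a closed manifold on which $\phi$ is not constant. So (23) excludes vortices of every winding number, with or without nodes. Now (23) is the negation of (2) for $m=1$. We conclude that **a unit vortex exists if and only if $2(p+3)H_0^2<1$.** Equivalently, it exists if and only if $\epsilon<\epsilon_c$, where
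$$
\epsilon_c=\frac{(p+1)(p+2)}{p+3}-2(p+1)\Lambda . \tag{27}
$$

For higher windings we can show that (2) has the right dependence on $m$. Consider a nodeless vortex with $\Lambda=0$. Equations (4) and (5) give
$$
\left[a^{q-1}(1-\dot a^2)\right]^{\boldsymbol\cdot}=a^q\dot a\left[W-b^2X^2(1-y^2)/c^2\right]\le(q+1)H_0^2\,a^q\dot a .
$$
Integrating from the horizon to the core yields $H\le H_0$. At the core, (5) reads $(q-1)H^2+2\kappa U/c^2=(q+1)H_0^2$. The limit of $U/c^2$ is thus at least $H_0^2/\kappa$.

By (6), (7) and (12), the quantity $U/c^2-M/q$ is nonincreasing. Hence at any $\tau$,
$$
\frac{H_0^2}\kappa-\frac\kappa q\le U\left(\frac1{c^2}+\frac12\right).
$$
Choose $\tau=\epsilon^{-1/2}$, where $U\le2\sqrt\epsilon$. Since $c_H^2>2$, and $\epsilon<q$ by (27), the bound (9) gives $c^2\ge2e^{-2\sqrt q-3}$ there. The right side is therefore at most a $p$-dependent multiple of $\sqrt\epsilon$. With $H_0^2=\epsilon/[2q(q+1)]$ and $\kappa=1/m$, this gives
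$$
\epsilon m^2\le K(p). \tag{28}
$$
Together with (2), this shows that the limiting coupling for nodeless vortices is of exact order $m^{-2}$. This is the scaling found in [6] for the onset of inflation.

## VI. Discussion

The interval (1) has collapsed to its lower endpoint, and a complete vortex spacetime exists at every smaller coupling. In four dimensions, (27) is the line $1/\mathcal C+\mathcal D/3=1/2$ obtained by linearization in [7], where $\mathcal C=3/(4\Lambda)$ and $\mathcal D=\epsilon$ in our units. That line is thus the exact boundary of the nonlinear problem. On or beyond it there is no compact instanton with a varying scalar, whatever its topology or symmetry.

The number of scalar components entered the nonexistence proof only through the rank of $S$. The proof therefore applies to the quartic domain wall too. In four dimensions with $\Lambda=0$ it excludes walls for $\epsilon\ge3/2$. This is the value found numerically in [9], where the analytic argument covered $\epsilon>2$.

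Several questions remain open. We have not proved that the vortex is unique or dynamically stable. For $m\ge2$ we have shown that (2) is sufficient, but our necessary conditions are only (27) and (28). Finally, the arguments use $\Lambda\ge0$, so they do not cover the warped compactifications with negative bulk cosmological constant discussed in [3].
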